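\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Radon-Nikod\'ym preimages]{On the problem of totally disconnected Radon-Nikod\'ym preimages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct in ZFC a Radon-Nikod\'ym compact space $K$ such that every Radon-Nikod\'ym compact space which maps continuously onto $K$ contains the Hilbert cube. In particular, $K$ has no totally disconnected Radon-Nikod\'ym preimage. Moreover, $K$ is not a continuous image of any weak$^*$ compact set of measures on a scattered compact space. This answers two questions recorded by Avil\'es and Koszmider. The same construction gives a complemented subspace of a Banach space of continuous functions which is not isomorphic to any $L_1$-predual.
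\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is whether all Radon-Nikod\'ym compact spaces can be obtained from scattered ones. A compact space is Radon-Nikod\'ym (RN for short) if it is homeomorphic to a weak$^*$ compact subset of the dual of an Asplund space (\cite{namioka}). This class contains the Eberlein compacta and the scattered compacta. It is stable under taking closed subspaces, countable products and the spaces $P(K)$ of Radon probability measures. Both parts of the following question are recorded as open in the introduction of \cite{rn}. For the surrounding problems see the survey \cite{selected}.

\begin{question}\label{q1} Let $K$ be an RN compact space.
\begin{enumerate}
\item Is $K$ a continuous image of a totally disconnected RN compact space?
\item Is $K$ homeomorphic to a subspace of $P(S)$ for a scattered compact $S$?
\end{enumerate}
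\end{question}

The totally disconnected RN compacta are exactly the closed subspaces of countable products of scattered compacta (\cite{arvanitakis}). So a positive answer to either part would be a representation theorem for the whole class. For metrizable $K$ both answers are positive. Y. Benyamini, M. E. Rudin and M. Wage showed that every Eberlein compactum is a continuous image of a totally disconnected Eberlein compactum (\cite{brw}). The closest earlier counterexample is due to A. Avil\'es and P. Koszmider (\cite{rn}), who found a continuous image of a totally disconnected RN compactum which is not RN. Question \ref{q1} (1) concerns the opposite inclusion between these two classes.

We answer both parts in the negative. With every compact metrizable group $G$ we associate an RN compactum $K_G$, which consists of continuum many copies of $G$ and one more point. Let $\T$ be the circle group. We prove the following, all in ZFC:
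{\it\begin{enumerate}[(a)]
\item Every RN compactum which maps onto $K_{\T^{\N}}$ contains the Hilbert cube. For $n\geq1$ the space $K_{\T^n}$ is $n$-dimensional and every RN compactum which maps onto it contains $[0,1]^n$ (Theorem \ref{cube}).
\vskip 3pt
\item None of these spaces is a continuous image of a closed subspace of $P(S)$ for a scattered compact $S$ (Theorem \ref{measures}).
\vskip 3pt
\item Over the real and over the complex scalars, there is an Asplund space which is complemented in a space $C(K)$ and is not isomorphic to any $L_1$-predual (Theorem \ref{complemented}).
\end{enumerate}}

The construction rests on the idea of Theorem 3.2 of Koszmider's paper \cite{reflection}. There, a principle of K. Ciesielski and R. Pol (\cite{cpol}) predicts a convergent sequence inside every uncountable set of reals. The limit of the sequence is split into an interval in such a way that the sequence accumulates at all points of this interval. As a result, every nonmetrizable closed subspace contains a whole fibre. A related prediction was applied to lower semicontinuous metrics in \cite{rn}.

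We make two changes. First, the fibres are copies of $G$, glued by translations over a scattered refinement of the Cantor set. The refinement is of the type constructed by E. van Douwen in \cite{vandouwen}, and it makes the space RN. Second, the predicted points carry labels from the Hilbert cube. In this way any countable list of closed conditions becomes invariant under $G$ on some fibre (Theorem \ref{zfc}). We then show that this symmetry lifts to every RN preimage. In that step the choice of a minimal nonexpansive map follows an idea of R. Bruck (\cite{bruck}). The use of a small open piece of a minimal invariant set is in the spirit of the proof of the Ryll-Nardzewski theorem in \cite{na}.

Result (c) belongs to the isomorphic theory of Banach spaces. An $L_1$-predual is a Banach space whose dual is isometric to some $L_1(\mu)$. All spaces $C(K)$ and all their $1$-complemented subspaces are of this kind. G. Plebanek and A. Salguero-Alarc\'on solved the complemented subspace problem by constructing a complemented subspace of a $C(K)$ which is not isomorphic to any $C(L)$ (\cite{ps}). Their space is not even isomorphic to a Banach lattice (\cite{lattices}). However, it is $1$-complemented, and so it is an $L_1$-predual. This leaves the following question, to which we know of no earlier answer:

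\begin{question}\label{q2}
Is every complemented subspace of a space $C(K)$ isomorphic to an $L_1$-predual?
\end{question}

By (c) the answer is negative. Our example is nonseparable, and the method says nothing about the separable case.

Compact spaces are Hausdorff, and Banach spaces are real except in Section 5. A metric $d$ fragments a topological space if for every $\varepsilon>0$ every nonempty subset has a nonempty relatively open subset of $d$-diameter less than $\varepsilon$. We use the following classical facts (see \cite{fabian}, \cite{namioka}):
\begin{itemize}
\item A compact space is RN if and only if it is fragmented by a lower semicontinuous metric.
\item For a Banach space $X$ the following are equivalent: $X$ is Asplund; its separable subspaces have separable duals; $X^*$ has the Radon-Nikod\'ym property; the norm fragments all weak$^*$ compact subsets of $X^*$.
\item If $S$ is compact and scattered, then $C(S)$ is Asplund and $C(S)^*=\ell_1(S)$.
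\end{itemize}
For Pontryagin duality and Fourier coefficients we refer to \cite{rudin}. Integrals over compact groups are taken with respect to the Haar probability measure.

\section{Splitting points into compact groups}

Fix an enumeration without repetitions $\{r_\xi:\xi<\cc\}$ of the Cantor set $\Delta$. The letter $O$, with or without indices, always denotes a clopen subset of $\Delta$ in the usual topology. Let $G$ be a compact metrizable group.

\begin{definition}\label{twisting}
A twisting consists of a set $D\subseteq\cc$ and, for each $\xi\in D$, of
\begin{enumerate}
\item a sequence $(s^\xi_n)_{n\in\N}$ of distinct points of $\{r_\eta:\eta<\xi\}$ converging to $r_\xi$,
\item a sequence $(c^\xi_n)_{n\in\N}$ of elements of $G$.
\end{enumerate}
\end{definition}

Given a twisting, we define by recursion countable sets $U_\xi\subseteq\Delta$ and functions $k_\xi:U_\xi\to G$ with $r_\xi\in U_\xi$ and $k_\xi(r_\xi)=1$. If $\xi\notin D$, put $U_\xi=\{r_\xi\}$. If $\xi\in D$, write $s^\xi_n=r_{\eta_n}$. Choose pairwise disjoint sets $O_n\ni s^\xi_n$ which omit $r_\xi$ and whose diameters tend to $0$. Put
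$$U_\xi=\{r_\xi\}\cup\bigcup_{n\in\N}(U_{\eta_n}\cap O_n),\qquad
k_\xi(x)=k_{\eta_n}(x)c^\xi_n\ \text{ for } x\in U_{\eta_n}\cap O_n.$$
These objects are coherent in the following sense:
\begin{itemize}
\item[$(*)$] If $r_\eta\in U_\xi$, then there are $O\ni r_\eta$ and $c\in G$ such that $U_\eta\cap O\subseteq U_\xi$ and $k_\xi(x)=k_\eta(x)c$ for all $x\in U_\eta\cap O$.
\end{itemize}
This follows by induction on $\xi$. The case $\eta=\xi$ is trivial. Otherwise $r_\eta\in U_{\eta_n}\cap O_n$ for some $n$, and we intersect with $O_n$ the set given by $(*)$ for $\eta$ and $\eta_n$.

By $(*)$ the sets $U_\xi\cap O$ form a base of a topology on $\Delta$ finer than the usual one. For a fixed $\xi$, those with $r_\xi\in O$ form a base at $r_\xi$. Call this space $B$. Each $U_\xi$ is compact in $B$, again by induction: the sets $U_{\eta_n}\cap O_n$ are compact, and every neighbourhood of $r_\xi$ contains all but finitely many of them. Countable compact spaces are scattered, so $B$ is scattered.

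Let $E$ be the set $\Delta\times G$. For $\xi<\cc$ consider the bijection
$$\Phi_\xi(x,h)=(x,hk_\xi(x))$$
from the subset $U_\xi\times G$ of $E$ onto the topological product of $U_\xi$ and $G$. By $(*)$ the function $k_\xi(x)^{-1}k_\zeta(x)$ is locally constant on $U_\xi\cap U_\zeta\subseteq B$. Hence $\Phi_\zeta\circ\Phi_\xi^{-1}$ is a homeomorphism of the product $(U_\xi\cap U_\zeta)\times G$. So there is a unique topology on $E$ in which all the sets $U_\xi\times G$ are open and all the maps $\Phi_\xi$ are homeomorphisms. It is locally compact. It is Hausdorff, because the projection onto $B$ is continuous and two points with the same projection lie in the domain of one $\Phi_\xi$.

\begin{definition}\label{space}
The space induced by the twisting is the one point compactification $K=E\cup\{\infty\}$. The sets $\{x\}\times G$ for $x\in\Delta$ are called its fibres. The group $G$ acts on $K$ by $g(x,h)=(x,gh)$ and $g\infty=\infty$.
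\end{definition}

\begin{proposition}\label{properties} Let $K$ be the space induced by a twisting.
\begin{enumerate}
\item The sets $(U_\xi\cap O)\times G$ are clopen in $K$, and every compact subset of $E$ meets only countably many fibres.
\item The action of $G$ is continuous. For $e\in E$ the map $g\mapsto ge$ is a homeomorphism of $G$ onto the fibre of $e$.
\item If $\xi\in D$, $h_n\in G$ and $h_nc^\xi_n\to g$ along a subsequence, then $(s^\xi_n,h_n)\to(r_\xi,g)$ along the same subsequence.
\item $K$ is RN.
\item If $G=\T^n$, then $\dim K=n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) These sets are compact and open, and a compact subset of $E$ is covered by finitely many of them.

(2) Each $\Phi_\xi$ transforms the action into left multiplication on the second coordinate. Continuity at $\infty$ holds because, by the proof of (1), this point has a base of invariant neighbourhoods.

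(3) We have $\Phi_\xi(s^\xi_n,h_n)=(s^\xi_n,h_nc^\xi_n)$ and $\Phi_\xi(r_\xi,g)=(r_\xi,g)$, and $s^\xi_n\to r_\xi$ in $B$.

(4) Let $\rho\leq1$ be a compatible bi-invariant metric on $G$. Put $d((x,h),(x,h'))=\rho(h,h')$, and let $d$ be $1$ on all other pairs of distinct points of $K$. This is a metric. For $0\leq t<1$ the set
$$\{(e,e'):d(e,e')\leq t\}=\{(e,ge):e\in K,\ \rho(g,1)\leq t\}$$
is compact by (2). So $d$ is lower semicontinuous.

Let $A\subseteq K$ be nonempty and different from $\{\infty\}$, and let $\varepsilon>0$. The projection of $A\cap E$ to $B$ has an isolated point $r_\xi$, isolated by some $U_\xi\cap O$. Take $(r_\xi,h)\in A$ and an open $W\ni h$ of $\rho$-diameter less than $\varepsilon$. The open set $\Phi_\xi^{-1}[(U_\xi\cap O)\times W]$ meets $A$ in a nonempty subset of $\{r_\xi\}\times W$. So $d$ fragments $K$.

(5) By (1) the components of $K$ are the fibres and $\{\infty\}$. The covering dimension of a compact space is the supremum of the dimensions of its components.
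\end{proof}

\section{The ZFC examples}

Let $Y=[0,1]^\N$. For $R\subseteq\Delta\times G\times Y$ let $R'$ be the closure of the projection of $R$ to $\Delta\times Y$, in the usual product topology. Put $R'(x)=\{z\in Y:(x,z)\in R'\}$. The next lemma is a labelled version of the principle of Ciesielski and Pol, in the form in which it appears in Lemma 3.1 of \cite{reflection}.

\begin{lemma}\label{guess}
There is a twisting with the following property. For every $R\subseteq\Delta\times G\times Y$ with uncountable projection to $\Delta$ there are $\xi\in D$ and $h_n\in G$, $z_n\in Y$ for $n\in\N$ such that
\begin{enumerate}
\item $(s^\xi_n,h_n,z_n)\in R$ for all $n\in\N$,
\item $R'(r_\xi)\neq\emptyset$, and every point of $G\times R'(r_\xi)$ is the limit of a subsequence of $(h_nc^\xi_n,z_n)_{n\in\N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(A_\alpha)_{\alpha<\cc}$ list the countable subsets of $\Delta\times G\times Y$ whose projections to $\Delta$ have uncountable closures. Call these projections $N_\alpha$. The closure of $N_\alpha$ has cardinality $\cc$. The indices of the points of $N_\alpha$ are bounded in $\cc$, since $\cc$ has uncountable cofinality. So we can recursively choose distinct ordinals $\xi(\alpha)<\cc$ such that
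$$r_{\xi(\alpha)}\in\overline{N_\alpha}\quad\text{and}\quad N_\alpha\subseteq\{r_\eta:\eta<\xi(\alpha)\}.$$
Let $D$ be the set of these ordinals.

Fix $\xi=\xi(\alpha)$. The set $A_\alpha'(r_\xi)$ is nonempty because $Y$ is compact. Let $(g_n,w_n)_{n\in\N}$ list a countable dense subset of $G\times A_\alpha'(r_\xi)$, each element infinitely many times. We have $(r_\xi,w_n)\in A_\alpha'$ and $r_\xi\notin N_\alpha$. So there are $(s^\xi_n,h_n,z_n)\in A_\alpha$ such that the distances from $s^\xi_n$ to $r_\xi$ strictly decrease to $0$ and the distances from $z_n$ to $w_n$ tend to $0$. Put $c^\xi_n=h_n^{-1}g_n$. This defines the twisting, and (1) and (2) hold for $R=A_\alpha$.

Given an arbitrary $R$ as in the statement, choose a countable $A\subseteq R$ with $A'=R'$. Then $A=A_\alpha$ for some $\alpha$, and the objects chosen for $A_\alpha$ work for $R$.
\end{proof}

From now on $K_G$ denotes the space induced by a twisting as in Lemma \ref{guess}.

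\begin{theorem}\label{zfc}
$K_G$ is an RN compact space with the following property. Suppose that $Z$ is separable and metrizable, $R\subseteq K_G\times Z$ is closed, and the projection of $R$ to $K_G$ meets uncountably many fibres. Then there are a fibre $F$ and a set $Z_0\subseteq Z$ such that
$$R\cap(F\times Z)=F\times Z_0.$$
If $Z$ is compact, then $Z_0$ can be taken nonempty.
\end{theorem}

\begin{proof}
$K_G$ is RN by Proposition \ref{properties}. We may assume that $Z\subseteq Y$. Apply Lemma \ref{guess} to $R_0=R\cap(E\times Z)$. Put $F=\{r_\xi\}\times G$ and $Z_0=R_0'(r_\xi)\cap Z$. Clearly $R\cap(F\times Z)\subseteq F\times Z_0$.

Conversely, let $g\in G$ and $z\in Z_0$. Along some subsequence we have $(h_nc^\xi_n,z_n)\to(g,z)$. By Proposition \ref{properties} (3) the corresponding points $((s^\xi_n,h_n),z_n)$ of $R$ converge to $((r_\xi,g),z)$, which is therefore in $R$. If $Z$ is compact, then $Z_0=R_0'(r_\xi)\neq\emptyset$.
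\end{proof}

When $Z$ is a single point, the theorem says that a closed set which meets uncountably many fibres contains one of them. This is the phenomenon found in \cite{reflection}. The labels give more:

\begin{corollary}\label{lsc}
Every lower semicontinuous function $\varphi:K_G\to\R$ is constant on some fibre.
\end{corollary}

\begin{proof}
Apply Theorem \ref{zfc} to $\{(e,t)\in K_G\times\R:\varphi(e)\leq t\}$.
\end{proof}

\section{Symmetry in all Radon-Nikod\'ym preimages}

In this section $I$ is a nonempty finite or countable set, $G=\T^I$ and $K=K_G$. In Lemma \ref{finite} and Proposition \ref{lifting} we assume that $X$ is an Asplund space, $L\subseteq X^*$ is weak$^*$ compact and $\pi:L\to K$ is a continuous surjection. Subsets of $L$ carry the weak$^*$ topology unless the norm is mentioned.

\begin{lemma}\label{finite}
There is a fibre $F$ such that $M=\pi^{-1}[F]$ has the following property. For every $g\in G$ there is a map $T:M\to M$, not necessarily continuous, such that $\pi(Tu)=g\pi(u)$ for all $u\in M$ and
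\begin{equation}\label{contraction}
\Big\|\sum_{i=1}^n q_iTu_i\Big\|\leq\Big\|\sum_{i=1}^n q_iu_i\Big\|
\end{equation}
for all $n\geq1$, $u_1,\dots,u_n\in M$ and $q_1,\dots,q_n\in\R$.
\end{lemma}

\begin{proof}
For $n\geq1$ let $Z_n=G^n\times\R^{\Q^n}$. Let $R_n$ consist of all $(e,(g_i)_{i\leq n},t)\in K\times Z_n$ for which there are $v_1,\dots,v_n\in L$ satisfying
$$\pi(v_i)=g_ie\ \text{ for } i\leq n,\qquad \Big\|\sum_i q_iv_i\Big\|\leq t(q)\ \text{ for } q\in\Q^n.$$
The norm is weak$^*$ lower semicontinuous, so these conditions define a closed subset of $K\times Z_n\times L^n$. As $L^n$ is compact, $R_n$ is closed. It projects onto $K$ since $\pi$ is onto. Let $F$ be given by Theorem \ref{zfc} for the topological sum $Z$ of the spaces $Z_n$ and for $R=\bigcup_nR_n$.

Fix $g\in G$, $e\in F$ and distinct $u_1,\dots,u_n\in M$. Write $\pi(u_i)=g_ie$ and $t(q)=\|\sum_iq_iu_i\|$. Then $(e,(g_i),t)\in R_n$, and so $(ge,(g_i),t)\in R_n$. Since $G$ is abelian, this gives $v_1,\dots,v_n\in M$ with $\pi(v_i)=g\pi(u_i)$ and $\|\sum_iq_iv_i\|\leq\|\sum_iq_iu_i\|$. The inequality holds for rational, and hence for all real, coefficients.

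Thus the requirements on $T$ can be met on any finite subset of $M$. They are closed conditions in the compact space $M^M$, so they can be met simultaneously.
\end{proof}

\begin{proposition}\label{lifting}
There are a compact abelian group $H$, a continuous surjective homomorphism $\theta:H\to G$, a point $e\in E$ and a norm continuous map $\sigma:H\to L$ such that
\begin{enumerate}
\item $\pi(\sigma(h))=\theta(h)e$ for all $h\in H$,
\item $\|\sum_iq_i\sigma(hh_i)\|=\|\sum_iq_i\sigma(h_i)\|$ for all $h,h_1,\dots,h_n\in H$ and $q_1,\dots,q_n\in\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $F$ and $M$ from Lemma \ref{finite}. Let $\Sigma_g$ be the nonempty set of all maps $T$ which are as in that lemma for $g$, and let $\Sigma=\bigcup_{g\in G}\Sigma_g$. The set $\{(g,T):T\in\Sigma_g\}$ is closed in $G\times M^M$, so $\Sigma$ is compact. If $T\in\Sigma_g$ and $T'\in\Sigma_{g'}$, then $T\circ T'\in\Sigma_{gg'}$.

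\emph{Step 1: an isometric orbit.} For $T\in\Sigma$ let $N_T$ be the function which assigns to $(q_1,\dots,q_n,u_1,\dots,u_n)$ the left-hand side of \eqref{contraction}. Order these functions pointwise. The sets $\{T'\in\Sigma:N_{T'}\leq N_T\}$ are nonempty and closed. By compactness and Zorn's lemma there is $T_0\in\Sigma$ with $N_{T_0}$ minimal. For every $T\in\Sigma$ we have $N_{T\circ T_0}\leq N_{T_0}$, so these two functions are equal. In other words,
\begin{equation}\label{equality}
\text{equality holds in \eqref{contraction} whenever } T\in\Sigma \text{ and } u_1,\dots,u_n\in T_0[M].
\end{equation}

By Kronecker's theorem some $a\in G$ generates a dense subgroup. Let $T_0\in\Sigma_b$, take $T_1\in\Sigma_{b^{-1}a}$ and put $J=T_0\circ T_1\in\Sigma_a$. Choose $w_0\in T_0[M]$ and put $w_n=J^nw_0$ and $e=\pi(w_0)$. All the points $w_n$ lie in $T_0[M]$, so
\begin{equation}\label{shift}
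\pi(w_n)=a^ne,\qquad \Big\|\sum_{i=0}^nq_iw_{i+1}\Big\|=\Big\|\sum_{i=0}^nq_iw_i\Big\|
\end{equation}
for all $n$ and all real $q_i$.

\emph{Step 2: the set $\{w_n:n\geq0\}$ is totally bounded in norm.} Consider the compact set
$$\Omega=\{(Tw_n)_{n\geq0}:T\in\Sigma\}.$$
The left shift maps $\Omega$ into itself, since $Tw_{n+1}=(T\circ J)w_n$. By \eqref{equality} every $v\in\Omega$ satisfies $\|v_n-v_0\|=\|w_n-w_0\|$ for all $n$. Let $\Omega_0$ be a minimal nonempty closed subset of $\Omega$ which the shift maps into itself. Put $M_0=\{v_0:v\in\Omega_0\}$, and note that all terms of all elements of $\Omega_0$ lie in $M_0$.

Fix $\varepsilon>0$. As $X$ is Asplund, there is a nonempty relatively open $W\subseteq M_0$ of norm diameter less than $\varepsilon$. The elements of $\Omega_0$ with no term in $W$ form a proper closed subset which the shift maps into itself. So there are none. By compactness there is $k$ such that every $v\in\Omega_0$ has $v_n\in W$ for some $n\leq k$.

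Fix $v\in\Omega_0$ with $v_0\in W$, and let $m\geq k$. Shifting $v$ by $m-k$ places, we find $n\in[m-k,m]$ with $v_n\in W$. By \eqref{shift},
$$\|w_m-w_{m-n}\|=\|w_n-w_0\|=\|v_n-v_0\|<\varepsilon.$$
Hence $\{w_0,\dots,w_k\}$ is an $\varepsilon$-net.

\emph{Step 3: the group.} The norm closure $C$ of $\{w_n:n\geq0\}$ is a norm compact subset of $M$. By \eqref{shift} the map $w_n\mapsto w_{n+1}$ extends to an isometry $\tau$ of $C$ into $C$. It is onto, as is every isometry of a compact metric space into itself. By continuity, $\tau$ preserves the norms of linear combinations of points of $C$, and $\pi(\tau u)=a\pi(u)$ for $u\in C$.

Let $H$ be the closed subgroup generated by $\tau$ in the compact group of all isometries of $C$. It is abelian. The isometries $h$ which preserve the norms of linear combinations, and satisfy $\pi\circ h=g\pi$ on $C$ for some $g\in G$, form a closed subgroup. So every $h\in H$ has these two properties. The element $g=\theta(h)$ is determined by $\pi(hw_0)=\theta(h)e$. Thus $\theta$ is a homomorphism, and it is continuous by Proposition \ref{properties} (2). It is onto because $\theta(\tau)=a$. The map $\sigma(h)=hw_0$ satisfies (1) and (2).
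\end{proof}

\begin{theorem}\label{cube}
Every RN compact space which maps continuously onto the RN compact space $K_{\T^I}$ contains a homeomorphic copy of $[0,1]^I$. In particular, $K_\T$ is one-dimensional and is not a continuous image of any totally disconnected RN compactum, and $K_{\T^\N}$ is not a continuous image of any finite-dimensional RN compactum.
\end{theorem}

\begin{proof}
We may assume that the preimage is a set $L$ as above. Take $H$, $\theta$, $e$ and $\sigma$ from Proposition \ref{lifting}. Let $\exp:\R^I\to\T^I$ be given by $t\mapsto\cos t+i\sin t$ on each coordinate. We recall why $\exp$ lifts to $H$.

The dual group of $G$ is the direct sum $\Z^{(I)}$, and composition with $\theta$ embeds it in the dual group $\widehat H$. The direct sum $\Q^{(I)}$ is divisible, so the inclusion $\Z^{(I)}\to\Q^{(I)}$ extends to a homomorphism $\alpha:\widehat H\to\Q^{(I)}$. By Pontryagin duality, for each $t\in\R^I$ there is a unique $\lambda(t)\in H$ at which every $\chi\in\widehat H$ takes the value with argument $\sum_{j\in I}\alpha(\chi)_jt_j$. These sums are finite, so $\lambda:\R^I\to H$ is a continuous homomorphism. By construction $\theta\circ\lambda=\exp$.

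Consequently
\begin{equation}\label{explift}
\pi(\sigma(\lambda(t)))=\exp(t)e\quad\text{for all } t\in\R^I.
\end{equation}
The right-hand side is injective on $[0,1]^I$, so $\sigma\circ\lambda$ embeds $[0,1]^I$ in $L$. The dimension of $K_\T$ is given by Proposition \ref{properties} (5).
\end{proof}

For the second part of Question \ref{q1} we need a well-known observation.

\begin{lemma}\label{plane}
No two-dimensional subspace of a real or complex space $\ell_1(\Gamma)$ is isometric to a Hilbert space.
\end{lemma}

\begin{proof}
Such a subspace contains nonzero vectors $u$ and $v$ with $u(\gamma)=0\neq v(\gamma)$ for some $\gamma\in\Gamma$. For real $t$ we have $\|u+tv\|+\|u-tv\|\geq2\|u\|+2|t||v(\gamma)|$. So $t\mapsto\|u+tv\|$ is not differentiable at $0$, which is impossible for a Hilbert norm.
\end{proof}

\begin{theorem}\label{measures}
Suppose that $X$ is an Asplund space and some weak$^*$ compact subset of $X^*$ maps continuously onto $K_{\T^I}$. Then $X^*$ has a subspace isometric to the Euclidean plane. Consequently, if $S$ is compact and scattered, then $K_{\T^I}$ is not a continuous image of any weak$^*$ compact subset of $C(S)^*$. In particular, it does not embed in $P(S)$.
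\end{theorem}

\begin{proof}
Let $H$, $\sigma$ and $\lambda$ be as in the proof of Theorem \ref{cube}. For $\chi\in\widehat H$ define a real linear map $A_\chi:\C\to X^*$ by the Bochner integral
$$A_\chi(z)=\int_H\operatorname{Re}(z\overline{\chi(h)})\,\sigma(h)\,dh.$$
For $k\in H$ a change of variable gives
$$A_\chi(\chi(k)z)=\int_H\operatorname{Re}(z\overline{\chi(h)})\,\sigma(kh)\,dh.$$
Approximating both integrals by finite sums and using Proposition \ref{lifting} (2), we obtain $\|A_\chi(\chi(k)z)\|=\|A_\chi(z)\|$. So if $\chi[H]=\T$ and $A_\chi\neq0$, then $\|A_\chi(z)\|=c|z|$ for some $c>0$, and the range of $A_\chi$ is the required plane.

Suppose that there is no such $\chi$, and fix $x\in X$. The Fourier coefficients of the continuous function $h\mapsto\sigma(h)(x)$ then vanish at all surjective characters. Every other character has finite range, and so it equals $1$ on the connected group $\lambda[\R^I]$. Hence translation by $\lambda(t)$ changes no Fourier coefficient of this function, and so it does not change the function. As $x$ was arbitrary, $\sigma\circ\lambda$ is constant. This contradicts \eqref{explift}.

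The remaining statements follow from Lemma \ref{plane}, because $C(S)$ is Asplund and $C(S)^*=\ell_1(S)$.
\end{proof}

\section{A complemented subspace of a $C(K)$}

Let the scalar field $\F$ be $\R$ or $\C$, and let $G$ be $SO(2)$ or $SU(2)$ respectively. In both cases $G$ acts freely and transitively on the unit sphere of the Hilbert space $\F^2$. Fix a unit vector $v\in\F^2$. Put $K=K_G$ and
$$X_\F=\{f\in C(K,\F^2): f(ge)=gf(e)\text{ for all } g\in G,\ e\in K\},$$
with the supremum norm. For $e\in K$ define $\delta_e\in X_\F^*$ by $\delta_e(f)=\langle f(e),v\rangle$. Every $f\in X_\F$ vanishes at $\infty$, and
\begin{equation}\label{delta}
\delta_{(x,h)}(f)=\langle f(x,1),h^{-1}v\rangle.
\end{equation}

Let $w\in\F^2$ and $r_\xi\in O$. The function equal to $hk_\xi(x)w$ at $(x,h)\in(U_\xi\cap O)\times G$, and to $0$ elsewhere, belongs to $X_\F$. Its value at $(r_\xi,1)$ is $w$. It follows that each evaluation $f\mapsto f(x,1)$ maps $X_\F$ onto $\F^2$. It also follows that $e\mapsto\delta_e$ is injective, and hence is a homeomorphic embedding of $K$ into $X_\F^*$ with the weak$^*$ topology.

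\begin{theorem}\label{complemented} The space $X_\F$ has the following properties.
\begin{enumerate}
\item It is isometric to a $2$-complemented subspace of $C(K,\F)$.
\item It is an Asplund space.
\item For every equivalent norm on $X_\F$, the dual space has a two-dimensional subspace isometric to a Hilbert space.
\item It is not isomorphic to any $L_1$-predual over $\F$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Define $j:X_\F\to C(K,\F)$ by $(jf)(e)=\delta_e(f)$. By \eqref{delta} and transitivity, $j$ is an isometry. For $\varphi\in C(K,\F)$ put
$$(\Pi\varphi)(e)=2\int_G\varphi(ge)\,g^{-1}v\,dg.$$
This function is continuous, and it belongs to $X_\F$ by the invariance of the Haar measure. Clearly $\|\Pi\|\leq2$. The vector $g^{-1}v$ is uniformly distributed on the unit sphere, so the average of the orthogonal projections onto the lines $\F g^{-1}v$ is one half of the identity. Therefore
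$$(\Pi jf)(e)=2\int_G\langle f(e),g^{-1}v\rangle\,g^{-1}v\,dg=f(e).$$
So $j\circ\Pi$ is a projection onto $j[X_\F]$ of norm at most $2$.

(2) By Proposition \ref{properties} (1) each $f\in X_\F$ vanishes outside countably many fibres. So all elements of a separable subspace $V\subseteq X_\F$ vanish outside the union of some distinct fibres $F_n=\{x_n\}\times G$, $n\in\N$. Every functional on $V$ has the form $f\mapsto\int jf\,d\mu$ for a Radon measure $\mu$ on $K$. It is the norm convergent sum of the functionals $f\mapsto\int_{F_n}jf\,d\mu$. By \eqref{delta} the $n$-th of them factors through $f\mapsto f(x_n,1)\in\F^2$. Hence $V^*$ is separable.

(3) Let $\|\cdot\|'$ be the dual of an equivalent norm. The function $e\mapsto\|\delta_e\|'$ is lower semicontinuous on $K$. By Corollary \ref{lsc} it has a constant value $c$ on some fibre $\{x\}\times G$. The functionals $\psi_w(f)=\langle f(x,1),w\rangle$ for $w\in\F^2$ form a two-dimensional subspace of $X_\F^*$. By \eqref{delta} we have $\|\psi_w\|'=c$ for every unit vector $w$. So this subspace is isometric to a Hilbert space.

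(4) Otherwise $X_\F$ has an equivalent norm for which the dual is isometric to some $L_1(\mu)$. By (2) this dual has the Radon-Nikod\'ym property, so it does not contain $L_1[0,1]$. Hence it is isometric to some $\ell_1(\Gamma)$. This contradicts (3) and Lemma \ref{plane}.
\end{proof}

The real space also gives a negative answer to the linear counterpart of Question \ref{q1}.

\begin{corollary}
Let $S$ be a scattered compact space, and let $V$ be a real Banach space which admits a bounded operator $A:C(S)\to V$ with dense range. Then the Asplund space $X_\R$ is not isomorphic to any subspace of $V$.
\end{corollary}

\begin{proof}
Suppose that $\iota:X_\R\to V$ is an isomorphic embedding. By the Hahn-Banach theorem, for a large enough $c$ the adjoint $\iota^*$ maps the weak$^*$ compact set
$$L=\{u\in V^*:\|u\|\leq c,\ \iota^*u=\delta_e\text{ for some } e\in K\}$$
onto $\{\delta_e:e\in K\}$, which is homeomorphic to $K$. The operator $A^*$ is injective, so $L$ is homeomorphic to a weak$^*$ compact subset of $C(S)^*$. As $SO(2)$ is the circle group, this contradicts Theorem \ref{measures}.
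\end{proof}

\end{document}
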